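\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\begin{document}
\title{A single thermogeometry for the van der Waals like critical point of AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point of an AdS black hole is fixed by two conditions, $P_V=P_{VV}=0$, whereas the usual thermodynamic curvatures diverge on the whole spinodal $P_V=0$. The existing Legendre invariant description therefore uses two metrics for each kind of criticality, and it assumes that certain numerators do not vanish. We determine what is needed for one curvature to select the critical point. First, we prove that for a generic fundamental equation no metric built from the potential and its first two derivatives can do so, nor can any finite collection of such metrics. Next, using third derivatives, we construct one positive definite metric which is invariant under all partial and total Legendre transformations. For every analytic fundamental equation, with any number of charges, its Ricci scalar is singular at a state if and only if that state is critical in some ensemble. The same metric describes the $P$-$V$, $T$-$S$ and $Y$-$X$ criticalities. Near a simple critical point we obtain the curvature in a full neighbourhood. It is finite at every noncritical spinodal state, while on the stable states it has the exponent $2$ and the amplitude ratio $4$ of the normalized Ruppeiner curvature.
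\end{abstract}

\maketitle

\section{Introduction}

Once black holes had been assigned an entropy and a temperature \cite{Bek,Haw}, it became meaningful to ask about their phases \cite{Davies,HP}. Charged AdS black holes turned out to have a transition resembling that of a van der Waals fluid \cite{Chamblin}. When the cosmological constant is read as a pressure \cite{Kastor}, this transition ends at a critical point where $P_V=P_{VV}=0$, with mean field exponents \cite{KM,MS}. Analogous points occur in the temperature-entropy plane \cite{SS} and in the charge-potential plane \cite{MZC}.

Thermogeometry seeks to recognize such points as curvature singularities of the space of equilibrium states. It began with the metrics of Weinhold \cite{Wein} and Ruppeiner \cite{Rupp}, and was given a Legendre invariant form by Quevedo \cite{Quev}. A persistent difficulty is that the curvature responds to the first condition alone. It diverges along the spinodal $P_V=0$, of which the critical points form only a small part \cite{BR,Dolan}. Bhattacharya and Majhi \cite{BM1} dealt with this by introducing a second metric for the condition $P_{VV}=0$, and they identified the critical point by the simultaneous divergence of two Ricci scalars. They later gave a version with two extrinsic curvatures \cite{BM2}. Their description is independent of the spacetime, but it needs six metrics for the three pictures, is invariant only under total Legendre transformations, and assumes nonvanishing numerators. It also has no converse. We shall exhibit a noncritical state of the Reissner--Nordstr\"om AdS black hole at which both of their Ricci scalars diverge.

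Other developments have sharpened the relation between curvature and the spinodal. The metrics of \cite{HPEM,MM} were designed to avoid singularities unrelated to the heat capacity. Wei, Liu and Mann \cite{WLM} found the critical exponent and amplitude of a normalized Ruppeiner curvature. Critical scaling has recently been studied for Quevedo's metrics \cite{RF} and for a curvature density \cite{TA}. Zhang, Zhang and Zhang \cite{ZZZ} proved, under nonvanishing assumptions, that the poles of the normalized Ruppeiner curvature are exactly the stationary points of the temperature along an isobar. There the critical point is distinguished by the order of the pole, and the singular set is still the entire spinodal. In information geometry, third derivatives have been used to study degenerate Hessian structures through a cubic tensor \cite{NO}. To our knowledge, no Legendre invariant metric has been given whose curvature is singular exactly at the critical points, and no obstruction to one has been proved. (The obstruction in \cite{LM} concerns a different matter, the compatibility of Legendre invariance with Hessian metrics.)

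Our aim is to settle both questions without specifying a black hole. We show that second derivatives of the potential are not enough to isolate the critical point, and that third derivatives are. The metric which achieves this needs no assumption on numerators or on the order of the critical point. We also determine its critical behaviour.

The paper is arranged as follows. Section \ref{PV} treats the $P$-$V$ criticality and contains the three main results, marked (I), (II) and (III), followed by an example. Sections \ref{TS} and \ref{YX} apply the same metric to the other two pictures, and Section \ref{CON} concludes. The two longer proofs are given in the appendices.

{\it Notations:} The symbols $P,V,T,S$ have their usual meaning, $Y_i$ are the charges (including angular momenta) and $X_i$ are their potentials. A variable written as a subscript denotes a partial derivative. There are $n\geq2$ independent variables, and all quantities are made dimensionless by a fixed choice of units. Fundamental equations are real analytic. A function is called {\it singular} at a point if it is unbounded in every neighbourhood of that point. The Ricci scalar of a sphere is positive.

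\section{$P$-$V$ criticality from one thermogeometry}\label{PV}

Let $F(x)$ be the Helmholtz free energy, with $x=(V,T,Y_i)$, so that
\begin{equation}
dF=-PdV-SdT+\sum_iX_idY_i~.
\end{equation}
A state is {\it spinodal} if $P_V=0$, and {\it critical} if $P_V=P_{VV}=0$. We call a critical point {\it ordinary} if, in addition, $P_{VT}\neq0$ and $P_{VVV}\neq0$. This is the van der Waals case.

\subsection{Second order metrics: an obstruction}\label{NOGO}

Write $z=(x,F,\partial F,\partial^2F)$. We say that a metric is of {\it second order} if its components are smooth functions of $z$ on some open set $\mathcal U$ on which it is nondegenerate. Nothing is assumed at the boundary of $\mathcal U$, and Legendre invariance is not required. Every metric induced from the thermodynamic phase space with coordinates $(F,x,\partial F)$ is of this kind. So are the metrics of \cite{Wein,Rupp,Quev,HPEM,MM}, and their products with smooth nonvanishing functions of the response coefficients.

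The Ricci scalar of such a metric has the form
\begin{equation}
\mathcal I=\sum_\nu C_\nu(z)\,\eta^\nu~. \label{IND}
\end{equation}
Here $\eta$ lists the derivatives of $F$ of orders $3,\dots,d$, the sum is a finite sum of monomials, and the $C_\nu$ are continuous on $\mathcal U$. We call any expression of this form an {\it indicator}. Other examples are all polynomial curvature invariants, the extrinsic curvatures of coordinate surfaces, the normalized curvature of \cite{WLM}, and the density $\sqrt{|g|}R$.

Let $\mathcal I_1,\dots,\mathcal I_l$ be indicators. We say that they {\it isolate a critical point} of $F$ if some ordinary critical point has a neighbourhood with the following property: a spinodal state in it is singular for all the $\mathcal I_j$ exactly when it is critical. This is a weak demand, since it ignores singularities away from the spinodal.

An indicator can be tailored to one particular $F$, so the meaningful question is whether it works for a family of systems. Consider
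\begin{equation}
F(x)=F_0(x)+\rho(x)f(\xi(x)) \label{FAM}
\end{equation}
on an open ball $W$. The functions $F_0$, $\rho$ and $\xi=(\xi^1,\dots,\xi^k)$ are fixed and analytic near $\overline W$, with $\rho\neq0$ and $\xi^1_V\neq0$ there. The function $f$ ranges over the Banach space $\mathcal F$ of bounded holomorphic functions, real at real points, on a bounded polydisc with real centre containing $\xi(\overline W)$.

The choice $\rho=1$, $\xi=x$ allows arbitrary analytic deformations. Much smaller physical families are also covered. For a four dimensional static black hole of charge $Q>0$, the choice $\rho=Q$, $\xi=V/Q^3$ preserves both the entropy and the scaling law that gives the Smarr relation.

Recall that a subset of a Banach space is {\it meagre} if it is a countable union of nowhere dense sets. By Baire's theorem its complement is dense. In Appendix \ref{APPA} we prove the following.

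\medskip
{\bf (I)} {\it For any finite collection of indicators and any family \eqref{FAM}, the set of $f\in\mathcal F$ for which the indicators isolate even one critical point is meagre.}
\medskip

The mechanism is as follows. For generic $f$, whether a state is singular is decided by the derivatives up to second order alone. The condition $F_{VVV}=0$ can be switched on or off without changing those derivatives. Thus a model independent description of the critical point requires at least third derivatives in the metric. This agrees with \cite{BM1}, whose second metric contains $P_{VV}=-F_{VVV}$.

\subsection{The two conditions in invariant form}\label{INV}

Let the phase space have coordinates $(\Phi,x^a,p_a)$, $a=1,\dots,n$, and contact form $\theta=d\Phi-\sum_ap_adx^a$. The equilibrium space $\mathcal E$ is a connected analytic $n$ dimensional submanifold on which $\theta$ vanishes. In the $P$-$V$ picture $\Phi=F$ and $p_a=(-P,-S,X_i)$. The Legendre transformation in the $a$-th pair is
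\begin{equation}
(\Phi,x^a,p_a)\longmapsto(\Phi-x^ap_a,\;p_a,\;-x^a)\qquad\text{(no sum)}~, \label{LT}
\end{equation}
with the other pairs unchanged. The product of all $n$ of these is the total transformation used in \cite{BM1}. The flat form
\begin{equation}
g_0=\sum_a\big[(dx^a)^2+(dp_a)^2\big]
\end{equation}
is invariant under each of them. It is positive definite on $\mathcal E$, because $dx^a=dp_a=0$ implies $d\Phi=0$ there. Let $\mu$ be its volume form on $\mathcal E$, for either local orientation.

An {\it ensemble} $I$ is a choice of one control variable $c^a$ from each pair $(x^a,p_a)$. The signs of the $c^a$ will not matter. For each of the $2^n$ ensembles, define a function $J$ and vector fields $e_a$ on $\mathcal E$ by
\begin{equation}
J\mu=dc^1\wedge\dots\wedge dc^n~,\qquad
(e_a\psi)\,\mu=dc^1\wedge\dots\wedge d\psi\wedge\dots\wedge dc^n~, \label{JE}
\end{equation}
where $\psi$ is any function and $d\psi$ replaces $dc^a$. Put
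\begin{equation}
K^2=\sum_a(e_aJ)^2~,\qquad D=J^2+K^6~, \label{D}
\end{equation}
with $K\geq0$. Both $K^2$ and $D$ are analytic. We attach the label $I$ to these objects when necessary.

A state is {\it critical in the ensemble $I$} if $D_I=0$. The equations $J=0$ and $e_aJ=0$ are the determinant conditions for a critical phase that go back to Gibbs \cite{Gibbs}.

To compare with the usual conditions, suppose that $y^\alpha=c^\alpha$, $\alpha=2,\dots,n$, together with some variable $v$, are local coordinates on $\mathcal E$. Write $c=c^1$ and $\mu=\lambda^{-1}dv\wedge dy^2\wedge\dots\wedge dy^n$, where $\lambda$ is analytic and nonzero. Then \eqref{JE} gives
\begin{equation}
J=\lambda c_v~,\qquad e_1=\lambda\partial_v~,\qquad e_\alpha=J\partial_\alpha-\lambda c_\alpha\partial_v~. \label{LOC}
\end{equation}
Where $J=0$, it follows that $K^2=\lambda^4(1+\sum_\alpha c_\alpha^2)\,c_{vv}^2$. Therefore
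\begin{equation}
D=0\quad\Longleftrightarrow\quad c_v=c_{vv}=0~. \label{EQV}
\end{equation}
For the ensemble $(P,T,Y_i)$, with $v=V$ and $c=P$, this is precisely $P_V=P_{VV}=0$.

Such coordinates exist, after relabelling, whenever the $dc^a$ have rank at least $n-1$. If the rank is smaller, then $J$ and all the $e_a$ vanish. These states, which have two or more soft modes, also count as critical.

It can happen that $J_I$ vanishes identically. For example, $S$ and $V$ cannot be controlled independently for the Reissner--Nordstr\"om AdS black hole. We discard such choices and call the other ensembles {\it admissible}. All sums and products over $I$ below run over the admissible ensembles. The {\it critical set} is
\begin{equation}
\mathcal C=\Big\{\prod_ID_I=0\Big\}\subset\mathcal E~.
\end{equation}

A point of $\mathcal C$ is called {\it simple} if it is critical in only one admissible ensemble and $dJ\neq0$ there for that ensemble. In the $P$-$V$ picture, $dJ\neq0$ means that $P_{VT}$ or one of the $P_{VY_i}$ is nonzero. No condition is placed on $P_{VVV}$, so a simple point may be of higher order.

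\subsection{A third order metric}

Define a metric $\hat g$ through its inverse, and then rescale it:
\begin{equation}
\hat g^{-1}=g_0^{-1}+\sum_I\frac{1}{\sqrt{D_I}}\sum_ae_{I,a}\otimes e_{I,a}~,\qquad g=\Omega\,\hat g~, \label{MET}
\end{equation}
where
\begin{equation}
\Omega=\exp\big[(\ln w)^3\big]~,\qquad
w=\sum_I\big(J_I^2+|dJ_I|_{g_0}^2\big)\prod_{I'\neq I}D_{I'}~. \label{OM}
\end{equation}
We denote the Ricci scalar of $g$ by $R$.

The motivation comes from Ruppeiner's geometry. By \eqref{LOC}, near the spinodal all the $e_a$ point almost along the soft direction $\partial_v$. If $\sqrt D$ were replaced by $|J|$, the inverse metric in that direction would be proportional to the compressibility, as it is for Ruppeiner. The term $K^6$ cuts off this divergence unless the second condition also holds. The factor $\Omega$ is needed only at critical points which are not simple. Adjusting singularities by a conformal factor is a familiar device; see for instance \cite{HPEM}.

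Outside $\mathcal C$, the tensor $\hat g^{-1}$ is a positive definite tensor plus positive semidefinite ones. Also $J_I=dJ_I=0$ implies $D_I=0$, so $w>0$ outside $\mathcal C$. Hence $g$ is an analytic Riemannian metric on $\mathcal E\setminus\mathcal C$, and $R$ is analytic there. This includes every noncritical spinodal state.

At a state which is critical in two ensembles, every term of $w$ vanishes. At a state which is critical only in $I$, we have $w=|dJ_I|^2_{g_0}\prod_{I'\neq I}D_{I'}$. Thus $w$ vanishes exactly at the critical points which are not simple.

The objects $g_0$, $J_I$ and $e_{I,a}$ contain at most second derivatives of the potential, and $K_I$ and $w$ contain at most third derivatives. So $g$ is of third order.

Finally, a transformation \eqref{LT} preserves $g_0$ and permutes the ensembles, up to the sign of one control variable. It preserves admissibility, and it can alter $J$ and the $e_a$ only by signs. A change of orientation likewise alters only signs. These signs cancel in \eqref{D}, \eqref{MET} and \eqref{OM}, and the last two formulas are symmetric in the ensembles. The same prescription therefore gives the same metric in every Legendre representation.

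It remains to study $R$ near $\mathcal C$.

\subsection{The Ricci scalar at a simple critical point}\label{SIMPLE}

Let $x_c$ be a simple critical point, and let $J,K,D$ refer to the ensemble in which it is critical. Appendix \ref{APPB} shows that
\begin{equation}
R=\frac{1}{J^2+K^6}\left[A\,\frac{J^2-2K^6}{J^2+K^6}+o(1)\right] \label{MAIN}
\end{equation}
as $x\to x_c$ in any manner within $\mathcal E\setminus\mathcal C$. The constant $A$, given in \eqref{AMP}, is strictly positive. In particular,
\begin{equation}
R=\frac{A}{J^2}\,[1+o(1)]\qquad\text{whenever}\quad K^3/J\to0~. \label{LAW}
\end{equation}
Along a curve $x(s)$ through $x_c=x(0)$ which is transverse to the spinodal, $J$ has a simple zero and $K=O(s)$. So \eqref{LAW} applies, and $R\to+\infty$.

The law \eqref{LAW} also holds on all stable states. Work in the $P$-$V$ picture and fix a small $\delta>0$. Call a state {\it stable} if $s=0$ minimizes $F(V+s,T,Y_i)+Ps$ on $|s|\leq\delta$. This includes every state retained by the Maxwell construction, and in particular both coexisting phases. Let $M_4>0$ be a bound for $|F_{VVVV}|$ on a fixed neighbourhood containing these intervals. Taylor's theorem gives, for a stable state,
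\begin{equation}
0\leq\tfrac12F_{VV}+\tfrac16F_{VVV}\,s+\tfrac1{24}M_4s^2\qquad(|s|\leq\delta)~.
\end{equation}
Close to $x_c$ we may take $s=-2F_{VVV}/M_4$, which yields
\begin{equation}
P_{VV}^2\leq3M_4|P_V|~. \label{STAB}
\end{equation}
By \eqref{LOC}, $K=O(|P_V|+|P_{VV}|)$. Hence $K^2=O(|J|)$ on stable states, and $K^3/J\to0$ on the noncritical ones. Since $J=\lambda P_V$, we obtain on these states
\begin{equation}
R=\frac{A}{\lambda(x_c)^2}\,\frac{1+o(1)}{P_V^2}~. \label{STABLE}
\end{equation}

For a van der Waals point at fixed charges, put $t=T/T_c-1$ and $\omega=V/V_c-1$. Then
\begin{equation}
P=P_c+a_1t-a_2t\omega-a_3\omega^3+O(t^2,t\omega^2,\omega^4)~,\qquad a_2,a_3>0~,
\end{equation}
and the coexisting phases have $\omega^2\simeq-a_2t/a_3$ \cite{KM,MS}. To leading order, $V_cP_V$ equals $-a_2t$ on the critical isochore, $2a_2t$ on either coexistence branch, and $-3a_3\omega^2$ on the critical isotherm. With $A_+=AV_c^2/[\lambda(x_c)a_2]^2$, this gives
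\begin{equation}
R_{\rm isochore}\simeq\frac{A_+}{t^2}~,\qquad R_{\rm coex}\simeq\frac{A_+}{4t^2}~,\qquad R_{\rm isotherm}\propto|P-P_c|^{-4/3}~. \label{EXP}
\end{equation}

We may compare this with the normalized Ruppeiner curvature of \cite{WLM}, which is defined with the opposite sign convention:
\begin{equation}
R_N=\frac{P_V^2-T^2P_{VT}^2+2T^2P_VP_{VTT}}{2P_V^2}~.
\end{equation}
If $P_{VT}\neq0$, then \eqref{STABLE} shows that $R/R_N$ tends to one nonzero constant along all stable approaches to $x_c$. The spinodal singularity has thus been removed without changing the leading critical behaviour of the stable phases. We have obtained the following.

\medskip
{\bf (II)} {\it Near any simple critical point, $R$ is given by \eqref{MAIN}. On the stable states it diverges as the square of the compressibility, whatever the order of the critical point. At a van der Waals point it obeys \eqref{EXP}, with exponent $2$ and amplitude ratio $4$.}

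\subsection{The Ricci scalar at the remaining critical points}

Now let $x_c\in\mathcal C$ be a point which is not simple, so that $w(x_c)=0$. Take any analytic curve $x(s)$, $|s|<s_0$, with $x(0)=x_c$, which is not contained in $\mathcal C$. By analyticity, $x(s)\notin\mathcal C$ for small $s>0$. Put $L=\ln w$. The conformal transformation law of the Ricci scalar, applied to $g=e^{L^3}\hat g$, gives
\begin{equation}
R=e^{-L^3}\Big\{\hat R-(n-1)\Big[6L\,|dL|^2_{\hat g}+3L^2\,\hat\Delta L+\tfrac94(n-2)L^4\,|dL|^2_{\hat g}\Big]\Big\}~. \label{CONF}
\end{equation}
We show that no cancellation in the braces can prevent a divergence.

Each $D_I(x(s))$ is analytic, nonnegative and not identically zero. Its order at $s=0$ is therefore even, and for $s>0$ its square root is a convergent power series. The quantities $\hat R$, $\hat\Delta L$ and $|dL|^2_{\hat g}$ are rational expressions in analytic functions and the $\sqrt{D_I}$, with denominators which do not vanish outside $\mathcal C$. Along the curve they are consequently Laurent series in $s$, with poles of finite order.

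Moreover, $L=k\ln s+(\text{analytic})$ for some integer $k\geq1$. Thus $dL/ds\neq0$ for small $s>0$. Since $\hat g$ is positive definite, $|dL|^2_{\hat g}>0$ there.

The braces in \eqref{CONF} therefore have the form $\sum_{j=0}^4b_j(s)L^j$, where the $b_j$ are Laurent series and $b_1\not\equiv0$. Each nonzero term is asymptotic to a nonzero constant times $s^{n_j}(\ln s)^j$, with $n_j$ an integer. No two of these have the same rate of growth, so one of them dominates. The absolute value of the sum is then bounded below by a power of $s$. The prefactor $e^{-L^3}$ grows faster than every power of $1/s$. It follows that $|R|\to\infty$ along the curve.

In an analytic chart centred at $x_c$, a ray can lie in $\mathcal C$ only if its direction is a zero of the first nonvanishing homogeneous Taylor term of $\prod_ID_I$. These directions have measure zero. At a simple point, the directions tangent to the spinodal also have measure zero. Combining the two cases, we reach the main conclusion.

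\medskip
{\bf (III)} {\it For every analytic fundamental equation with $n\geq2$, the third order metric \eqref{MET} is invariant under all partial and total Legendre transformations, and is analytic and positive definite outside $\mathcal C$. Its Ricci scalar is singular at a state if and only if that state is critical in some admissible ensemble. At every such state, $|R|\to\infty$ along almost every direction of approach.}
\medskip

The proof of the equivalence is unchanged if only some of the admissible ensembles are kept in \eqref{MET} and \eqref{OM}, although the prescription then singles out those ensembles. Keeping only $(P,T,Y_i)$ gives a curvature which is singular exactly where $P_V=P_{VV}=0$, for every $F$. Together with (I), this shows that three is the lowest derivative order at which a metric can isolate the critical point.

Let us illustrate these results with the Reissner--Nordstr\"om AdS black hole at $T>0$. With $V=4\pi r^3/3$,
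\begin{equation}
F=\frac r2-\pi Tr^2+\frac{Q^2}{2r}~,\qquad S=\pi r^2~,\qquad\phi=\frac Qr~.
\end{equation}
Setting $u=1/(8\pi r^2)$, $\tau=4\pi rT$ and $q=Q^2/r^2$, one finds
\begin{equation}
P=u(\tau-1+q)~,\qquad VP_V=\frac u3(2-\tau-4q)~,\qquad V^2P_{VV}=\frac u9(4\tau-10+28q)~. \label{RN}
\end{equation}

There are eight ensembles. The two containing both $S$ and $V$ are not admissible. The four containing $(V,T)$ or $(P,S)$ provide coordinates everywhere, so their $J$ never vanishes. In the ensemble $(P,T,\phi)$, the two conditions are $\tau=2(1-\phi^2)$ and $\tau=3(1-\phi^2)$, which are incompatible for $T>0$. In the ensemble $(P,T,Q)$, Eq.~\eqref{RN} gives $q=1/6$ and $\tau=4/3$. These points are simple, since $P_{VT}\neq0$. Hence $R$ is singular exactly on the known critical line $r^2=6Q^2$, $T=1/(3\pi r)$ of \cite{KM}, and it obeys \eqref{EXP} there.

For the same black hole, Ref.~\cite{BM1} uses the two metrics
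\begin{equation}
\mathcal G_1=\Lambda_1(-F_{VV}dV^2+F_{QQ}dQ^2)~,\qquad
\mathcal G_2=\Lambda_2(-P_{VV}dV^2+P_{QQ}dQ^2)~,
\end{equation}
where
\begin{equation}
\Lambda_1=VF_V+TF_T+QF_Q=\frac r{12}(2-5\tau+10q)~,\qquad
\Lambda_2=VP_V+TP_T+QP_Q=\frac{2u}3(1+\tau+q)~.
\end{equation}
Consider the state $\tau=13/15$, $q=7/30$. It has positive temperature and pressure, and it is not even spinodal, since $VP_V=u/15$. However, $\Lambda_1=P_{VV}=0$ there.

The metric $\mathcal G_1/\Lambda_1$ is positive definite at this state, and $\partial_Q\Lambda_1\neq0$. So the Ricci scalar of $\mathcal G_1$ diverges as $|d\Lambda_1|^2/\Lambda_1^3$, with the norm taken in $\mathcal G_1/\Lambda_1$.

Writing $\mathcal G_2=-h\,dV^2+\ell\,dQ^2$, the leading term of its Ricci scalar at $h=0$ is $(h_Q^2-h_V\ell_V)/(2h^2\ell)$. At the state in question,
\begin{equation}
QV^2h_Q=\frac{1372}{675}u^2~,\qquad V^3h_V=-\frac{112}{225}u^2~,\qquad Q^2V\ell_V=-\frac{854}{675}u^2~,
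\end{equation}
so $h_Q^2-h_V\ell_V>0$. Both Ricci scalars therefore diverge at a noncritical state. By (III), this cannot happen for $g$.

\section{The $T$-$S$ criticality}\label{TS}

No further metric is needed in this picture. In the extended phase space, take the mass $M(S,P,Y_i)$ as the potential and consider the ensemble $(T,P,Y_i)$. Choose $v=S$ and $c=T$ in \eqref{LOC}. Then \eqref{EQV} becomes
\begin{equation}
D=0\quad\Longleftrightarrow\quad T_S=T_{SS}=0~.
\end{equation}
This is the same ensemble as in the $P$-$V$ picture, and $D$ does not depend on the coordinates. Wherever both $(V,T,Y_i)$ and $(S,P,Y_i)$ are coordinates, the two criticalities are therefore one and the same singularity of $R$.

If the cosmological constant is not varied, we omit the pair $(V,P)$ and apply \eqref{MET} to $M(S,Y_i)$. Result (III) holds provided there is at least one charge, so that $n\geq2$.

In either case a stable state minimizes $M-TS$ with respect to $S$. The derivation of \eqref{STAB} then gives $T_{SS}^2=O(|T_S|)$. Near a simple critical point, $R$ on the stable states is consequently asymptotic to a positive constant times the square of the heat capacity $T/T_S$.

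\section{$Y$-$X$ criticality}\label{YX}

Here one follows a charge $Y_1$ as a function of its potential $X_1$, at fixed temperature and pressure. For each other pair, either $X_i$ or $Y_i$ is held fixed. These fixed quantities, together with $Y_1$, form an ensemble. Taking $v=X_1$ and $c=Y_1$ in \eqref{EQV} gives
\begin{equation}
D=0\quad\Longleftrightarrow\quad\frac{\partial Y_1}{\partial X_1}=\frac{\partial^2Y_1}{\partial X_1^2}=0~.
\end{equation}
Every admissible choice already appears in \eqref{MET}, so all these critical points are singularities of the same $R$. When the other charges are held fixed, and in particular when there is only one charge, the ensemble is again $(P,T,Y_i)$.

Conversely, every singularity of $R$ with a single soft mode is seen in one of the three pictures. To show this, let the $dc^a$ have rank $n-1$ at a critical point. Let $\chi$ span their common kernel, and let $\pi_a$ be the variable paired with $c^a$. The vanishing of $d\theta$ on $\mathcal E$ reads $\sum_a\pm\,d\pi_a\wedge dc^a=0$. Contracting with $\chi$ gives
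\begin{equation}
\sum_a\pm\,d\pi_a(\chi)\,dc^a=0~.
\end{equation}
Since $g_0(\chi,\chi)>0$, some $d\pi_a(\chi)$ is nonzero. For any such $a$, the form $dc^a$ is a combination of the other $dc^b$. Those $c^b$, together with $\pi_a$, are then local coordinates. By \eqref{EQV}, $c^a$ has vanishing first and second derivatives as a function of $\pi_a$. The two criticality conditions thus hold in the plane of every conjugate pair which takes part in the soft mode.

\section{Conclusions}\label{CON}

The divergence of thermodynamic curvature on the spinodal has been observed for many metrics and many black holes. We have shown that it cannot be cured by a better choice of second order metric. For a generic system, such metrics cannot separate the critical points from the neighbouring spinodal states by the location of their singularities. This remains true within families that respect the area law and the Smarr relation.

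One more derivative is sufficient. The metric \eqref{MET} replaces the six metrics of \cite{BM1} and is invariant under partial as well as total Legendre transformations. Its curvature is singular if and only if the state is critical, with no assumption on numerators. At simple critical points it also retains the leading Ruppeiner scaling throughout the stable region.

Some limits of these results should be stated. Result (I) concerns the location of singularities, and it does not prevent one from reading information from the order of a pole, as in \cite{ZZZ}. Result (III) locates the solutions of the criticality conditions, but it does not decide whether they lie in the globally preferred phase. By \eqref{MAIN}, $R$ changes sign in a thin region around the spinodal, so it does not tend to infinity along every path.

The metric is also not unique, and we do not derive it from fluctuation theory. The amplitude $A$ depends on the chosen units, although the singular set, the exponents and the amplitude ratio do not. The rate of divergence at points which are not simple comes from the choice of $\Omega$ and has no physical meaning. Finally, we have used analyticity, which is appropriate for classical black holes. Critical points with nonanalytic free energies lie outside this analysis.

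\appendix

\section{Proof of the obstruction for second order metrics}\label{APPA}

The argument combines Baire's theorem with polynomial perturbations, in the manner of the standard genericity proofs of singularity theory. We use two properties of $\mathcal F$. It contains all real polynomials. Also, by Cauchy's estimates, convergence in $\mathcal F$ implies uniform convergence of every derivative on $\xi(\overline W)$.

Let $\zeta_f(x)$ consist of $x$ and the derivatives of $f$ of orders $0,1,2$ at $\xi(x)$. Let $\eta_f(x)$ consist of the derivatives of $f$ of orders $3,\dots,d$ there. By the chain rule, $z$ is a continuous function of $\zeta$. The higher derivatives of $F$ are affine in $\eta_f$, with coefficients continuous in $\zeta$. Each indicator can thus be written as a polynomial $\mathcal I(\zeta,\eta)$ in $\eta=\eta_f$, whose coefficients are continuous on an open set of values of $\zeta$.

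Let $Z$ be the set of $\zeta$, with base point in $W$, at which at least one of these coefficients is singular. It is closed, and it does not depend on $f$. Since $\eta_f$ is locally bounded,
\begin{equation}
\mathcal I\ \text{is singular at}\ x\quad\Longrightarrow\quad\zeta_f(x)\in Z~. \label{ONE}
\end{equation}

{\it Step 1: the converse of \eqref{ONE} holds outside a meagre set of $f$.}

Let $B$ be a closed ball with rational centre and radius, whose concentric double $2B$ lies in $W$. For a positive integer $N$, let $\mathcal N(B,N)$ be the set of $f$ with the following two properties:
\begin{itemize}
\item $\zeta_f(x)\in Z$ for some $x\in B$;
\item $|\mathcal I|\leq N$ at every point of $2B$ where $\mathcal I$ is defined.
\end{itemize}
The first condition is closed in $f$, because $B$ is compact and $Z$ is closed. The second is closed, because $\mathcal I$ is continuous on an open domain. So $\mathcal N(B,N)$ is closed.

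We show that it has empty interior. Take $f\in\mathcal N(B,N)$ and $x\in B$ with $\zeta_f(x)\in Z$. There is a sequence $\zeta_j\to\zeta_f(x)$ along which some coefficient of $\mathcal I$ tends to infinity in absolute value. All norms on polynomials of bounded degree are equivalent. Hence the supremum of $|\mathcal I(\zeta_j,\cdot)|$ over any fixed ball around $\eta_f(x)$ tends to infinity. It follows that there are points $(\zeta',\eta')$, arbitrarily close to $(\zeta_f(x),\eta_f(x))$, at which $|\mathcal I|>N$.

Let $x'\in2B$ be the base point of such a $\zeta'$. The derivatives of $f$ at $\xi(x')$ are close to those at $\xi(x)$. By adding to $f$ a polynomial of degree $d$ with small coefficients, we can therefore make its derivatives at $\xi(x')$ equal to those prescribed by $(\zeta',\eta')$. The resulting function is arbitrarily close to $f$, and it is not in $\mathcal N(B,N)$.

Let $\mathcal G$ be the complement of the union of all the sets $\mathcal N(B,N)$, for all the given indicators. Then $\mathcal F\setminus\mathcal G$ is meagre. If $f\in\mathcal G$ and $\zeta_f(x)\in Z$, then $\mathcal I$ cannot be bounded near $x$, since otherwise $f$ would lie in some $\mathcal N(B,N)$.

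Let $Z_*$ be the intersection of the sets $Z$ belonging to $\mathcal I_1,\dots,\mathcal I_l$. It is closed, and for $f\in\mathcal G$ we have proved
\begin{equation}
\text{all the }\mathcal I_j\ \text{are singular at}\ x\quad\Longleftrightarrow\quad\zeta_f(x)\in Z_*~. \label{TWO}
\end{equation}

{\it Step 2: the $f\in\mathcal G$ for which a critical point is isolated form a meagre set.}

For a rational open ball $B\subset W$, let $\mathcal M(B)$ consist of those $f\in\mathcal G$ which have an ordinary critical point in $B$, and for which the spinodal states of $B$ that are singular for all the indicators are exactly the critical ones. It suffices to show that each $\mathcal M(B)$ is nowhere dense. Suppose instead that it is dense in a nonempty open set $\mathcal O$. Choose $f\in\mathcal M(B)\cap\mathcal O$, with an ordinary critical point $x_c\in B$.

Since $P_{VT}\neq0$, the spinodal near $x_c$ is a graph $T=T_s(V,Y_i)$, and $\partial_VT_s=-P_{VV}/P_{VT}$ vanishes at $x_c$. The $V$ derivative of $P_{VV}$ along this graph is therefore $P_{VVV}\neq0$ at $x_c$. So there are noncritical spinodal states $x'\in B$ arbitrarily close to $x_c$. For such a state define
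\begin{equation}
\tilde f(\xi)=f(\xi)+\epsilon\,\big[\xi^1-\xi^1(x')\big]^3~,\qquad
\epsilon=-\frac{F_{VVV}}{6\rho\,(\xi^1_V)^3}\bigg|_{x'}~.
\end{equation}
Then $\zeta_{\tilde f}(x')=\zeta_f(x')$, and $x'$ is critical for $\tilde f$. Since $\epsilon\to0$ as $x'\to x_c$, we can fix $x'$ so that $\tilde f\in\mathcal O$ and $x'$ is an ordinary critical point of $\tilde f$.

Now choose $f_j\in\mathcal M(B)$ converging to $\tilde f$. At an ordinary critical point,
\begin{equation}
\det\frac{\partial(P_V,P_{VV})}{\partial(V,T)}=-P_{VT}P_{VVV}\neq0~.
\end{equation}
By the implicit function theorem, for large $j$ the function $f_j$ has a critical point $x_j\in B$, with $x_j\to x'$. All the indicators are singular at $x_j$, so $\zeta_{f_j}(x_j)\in Z_*$. As $Z_*$ is closed,
\begin{equation}
\zeta_f(x')=\zeta_{\tilde f}(x')\in Z_*~.
\end{equation}
By \eqref{TWO}, all the indicators of the original system $f$ are singular at its noncritical spinodal state $x'$. This contradicts $f\in\mathcal M(B)$, and (I) follows.

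\section{Expression for the Ricci scalar near a simple critical point}\label{APPB}

At a simple point $x_c$ the $dc^a$ have rank $n-1$. Indeed, at lower rank all cofactors of the Jacobian vanish, which would give $dJ=0$. We may therefore use the coordinates $(v,y^\alpha)$ of \eqref{LOC}. At $x_c$,
\begin{equation}
J=J_v=0~,\qquad(J_2,\dots,J_n)\neq0~, \label{ATC}
\end{equation}
where $J_\alpha=\partial_\alpha J$. Put $m=\sqrt D$. All estimates below refer to $x\to x_c$ with $m>0$.

Let $\gamma^{-1}$ be the sum of $g_0^{-1}$ and the terms in \eqref{MET} belonging to the other ensembles. Near $x_c$ it is analytic and positive definite, and $\Omega$ is analytic and positive. Define
\begin{equation}
b^\alpha=-\lambda c_\alpha~,\qquad H=\lambda^2+\sum_\alpha(b^\alpha)^2+m\gamma^{vv}~.
\end{equation}
By \eqref{LOC},
\begin{equation}
\hat g^{vv}=\frac Hm~,\qquad\hat g^{v\alpha}=\gamma^{v\alpha}+\frac{Jb^\alpha}m~,\qquad\hat g^{\alpha\beta}=\gamma^{\alpha\beta}+\frac{J^2}m\delta^{\alpha\beta}~.
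\end{equation}
Write $g=N^2dv^2+h_{\alpha\beta}(dy^\alpha+N^\alpha dv)(dy^\beta+N^\beta dv)$. Comparing inverse metrics gives
\begin{align}
N^2&=\frac{\Omega m}H~,\qquad N^\alpha=-\frac{m\gamma^{v\alpha}+Jb^\alpha}H~,\nonumber\\
\Omega h^{\alpha\beta}&=\gamma^{\alpha\beta}+\frac{J^2}m\delta^{\alpha\beta}
-\frac1H\Big[m\gamma^{v\alpha}\gamma^{v\beta}+J(b^\alpha\gamma^{v\beta}+b^\beta\gamma^{v\alpha})+\frac{J^2}mb^\alpha b^\beta\Big]~. \label{ADM}
\end{align}
Since $0\leq J^2/m\leq m\to0$, the function $H$ has a positive limit, $N^\alpha\to0$, and $h^{\alpha\beta}$ tends to the positive definite matrix $\gamma^{\alpha\beta}/\Omega$. Thus $N^2/m$, $N^\alpha$, $h^{\alpha\beta}$ and $h_{\alpha\beta}$ are smooth functions of $(x,m,J^2/m)$ near $(x_c,0,0)$.

We first estimate their derivatives. The function $K^2$ is analytic, and $K^2\leq m^{2/3}$. Hence $\partial(K^6)=O(m^{4/3})$ and $\partial\partial(K^6)=O(m^{2/3})$. Differentiating $m^2=J^2+K^6$ gives, for any coordinate indices $a,b$,
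\begin{equation}
\partial_am=\frac Jm\,J_a+o(1)~,\qquad
m\,\partial_a\partial_bm=\Big(1-\frac{J^2}{m^2}\Big)J_aJ_b+o(1)~. \label{DM}
\end{equation}
Call a bounded function $\psi$ {\it tame} if
\begin{equation}
\partial_a\psi=O(1)~,\qquad\partial_a\partial_b\psi=O(1/m)~,\qquad\partial_v\partial_a\psi=o(1/m)~.
\end{equation}
By \eqref{ATC} and \eqref{DM}, $m$ is tame and $m_v=o(1)$.

As a function of the two arguments $(J,m)$ in the region $|J|\leq m$, the expression $J^2/m$ has bounded first derivatives and second derivatives of order $1/m$. Since $J_v$ and $m_v$ are both $o(1)$, the chain rule shows that $J^2/m$ is tame. A further use of the chain rule shows that every smooth function of $(x,m,J^2/m)$ is tame. This covers $N^2/m$, $N^\alpha$, $h_{\alpha\beta}$ and $h^{\alpha\beta}$.

The surfaces of constant $v$ have extrinsic curvature $\sigma_{\alpha\beta}/N$, where
\begin{equation}
\sigma_{\alpha\beta}=\tfrac12\big(\partial_vh_{\alpha\beta}-N^\delta\partial_\delta h_{\alpha\beta}-h_{\delta\beta}\partial_\alpha N^\delta-h_{\alpha\delta}\partial_\beta N^\delta\big)~.
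\end{equation}
Put $\sigma=h^{\alpha\beta}\sigma_{\alpha\beta}$ and $\mathcal D=\partial_v-N^\alpha\partial_\alpha$. The Gauss and Ricci equations of the foliation, in Riemannian signature, give the exact identity
\begin{equation}
R=R_h-\frac{\sigma^2+\sigma_{\alpha\beta}\sigma^{\alpha\beta}}{N^2}-\frac2N\,\mathcal D\Big(\frac\sigma N\Big)-\frac{2\Delta_hN}N~. \label{GAUSS}
\end{equation}

Tameness gives $R_h=O(1/m)$ and $\sigma_{\alpha\beta}=O(1)$. The first two terms of \eqref{GAUSS} are therefore $O(1/m)$.

Tameness also gives $\partial_v\sigma=o(1/m)$ and $\partial_\alpha\sigma=O(1/m)$. Since $N^\alpha$ and $m_v$ tend to zero, we have $\mathcal D\sigma=o(1/m)$ and $\mathcal D(N^2)=o(1)$. The third term is then controlled by
\begin{equation}
\frac1N\,\mathcal D\Big(\frac\sigma N\Big)=\frac{\mathcal D\sigma}{N^2}-\frac{\sigma\,\mathcal D(N^2)}{2N^4}=o(1/m^2)~.
\end{equation}

In the last term, $N$ is $\sqrt m$ times a tame function with a positive limit, and the Christoffel symbols of $h$ are bounded. Using \eqref{DM},
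\begin{equation}
\frac{\Delta_hN}N=h^{\alpha\beta}\Big(\frac{\partial_\alpha\partial_\beta m}{2m}-\frac{\partial_\alpha m\,\partial_\beta m}{4m^2}\Big)+O(1/m)
=\frac{h^{\alpha\beta}J_\alpha J_\beta}{4m^2}\Big(2-\frac{3J^2}{m^2}\Big)+o(1/m^2)~.
\end{equation}
Substituting in \eqref{GAUSS}, and using $3J^2-2m^2=J^2-2K^6$, we obtain \eqref{MAIN} with
\begin{equation}
A=\frac{\gamma^{\alpha\beta}J_\alpha J_\beta}{2\Omega}\bigg|_{x_c}~. \label{AMP}
\end{equation}
This is strictly positive, by \eqref{ATC} and the positivity of $\gamma^{\alpha\beta}$.

\end{document}
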